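\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{Meromorphic solutions of the general quadratic equation of Hayman type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$ww''=\kappa w'^2+aww'+bw^2+\alpha w+\beta w'+\gamma$,
in which all six coefficients are arbitrary meromorphic functions. Unless
$\kappa$ is one of the constants $2$, $3/2$, $4/3$, $5/4$, $6/5$, every
meromorphic solution either belongs to one of three explicit families or has
Nevanlinna characteristic at most an absolute constant times that of the
coefficients, up to the usual error term. No admissibility is assumed, and
the statement is false for each of the five excluded constants. For these
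constants we reduce all admissible solutions to linear, Riccati, elliptic and
Painlev\'e equations. The results extend those of Halburd and Wang and of
Zhang, which concern admissible solutions with $\kappa=1$.
\end{abstract}

\section{Introduction}
A differential equation whose general solution is branched may still have
meromorphic solutions, and Nevanlinna theory can sometimes turn their local
expansions into a complete list. Halburd and Wang \cite{HW} carried this out
for Hayman's equation
\begin{equation}\label{he}
ww''-w'^2=\alpha w+\beta w'+\gamma .
\end{equation}
They found the solutions that are {\em admissible}, meaning that the
characteristic of each coefficient is $S(r,w)$. As usual, $S(r,w)$ stands for
a quantity that is $o(T(r,w))$ as $r\to\infty$ off a set of finite measure.
They also observed that this hypothesis excludes many exact solutions, and
suggested looking for a weaker one.

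Here we remove the hypothesis and allow an arbitrary quadratic polynomial in
$w$ and $w'$:
\begin{equation}\label{main}
ww''=\kappa w'^2+aww'+bw^2+\alpha w+\beta w'+\gamma .
\end{equation}
All six coefficients are meromorphic in $\mathbb C$. We assume that $\kappa$,
$\beta$, $\gamma$ do not all vanish identically, as otherwise the equation is
linear. Let $\Lambda(r)$ be the sum of the characteristics of the six
coefficients, so that $w$ is admissible when $\Lambda(r)=S(r,w)$. Put
$$
P(t)=\kappa t^2+\beta t+\gamma,\qquad
\lambda(t)=(2\kappa-1)t+\beta,\qquad
\Delta=(2\kappa-1)^2\gamma-(\kappa-1)\beta^2 .
$$
The linear system
\begin{equation}\label{ABD}
\begin{split}
(2\kappa-1)A+2\kappa a+\kappa'&=\kappa D,\\
\beta A+(2\kappa-1)B+2\kappa\alpha+a\beta+\beta'&=\beta D,\\
\beta B+\alpha\beta+\gamma'&=\gamma D
\end{split}
\end{equation}
for $A,B,D$ has determinant $-\Delta$, so it has a unique solution if
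$\Delta\not\equiv0$. If $\beta\equiv\gamma\equiv0$ and
$\alpha(2\kappa-1)(4\kappa-3)\not\equiv0$, it has a unique solution with
\begin{equation}\label{supp}
B'+(A-D)B+\alpha A=0,
\end{equation}
determined by $B=2\kappa\alpha/(1-2\kappa)$ and
$(4\kappa-3)A=2\kappa(B'/B-\kappa'/\kappa-2a)$. In these two situations we
call Eq.~\eqref{main} {\em regular}, and $A,B,D$ denote the functions just
defined.

Our main result is as follows. Formulas containing integrals or square roots
are understood locally, with suitable branches, and $c$ is a constant.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Let $w$ be a
non-constant meromorphic solution of Eq.~\eqref{main}, where $\kappa$ is not
one of the constants
\begin{equation}\label{five}
2,\quad \tfrac32,\quad \tfrac43,\quad \tfrac54,\quad \tfrac65 .
\end{equation}
Then either
\begin{equation}\label{bound}
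T(r,w)\le C\Lambda(r)+S(r,w),
\end{equation}
or $w$ appears in the following list.
\begin{enumerate}
\item\label{p1} There are meromorphic functions $h$ and $k$ such that
$$
P(h)=0,\qquad k'=(\kappa-1)k^2+ak+b,\qquad h'=\lambda(h)k+ah+\alpha,
$$
and $w={\rm e}^{\int k}\left(c+\int h\,{\rm e}^{-\int k}\right)$.
\item\label{p2}
\begin{enumerate}
\item $\kappa\equiv\frac12$, $\alpha\equiv\beta\equiv0$, $\gamma'=2a\gamma$
and $w=f_1f_2$, where $f_1,f_2$ solve $f''=af'+\frac b2f$ and
$(f_1f_2'-f_1'f_2)^2=-2\gamma$.
\item $\kappa\equiv\frac34$, $\beta\equiv\gamma\equiv0$, $\alpha'=2a\alpha$
and $w=(f_1f_2)^2$, where $f_1,f_2$ solve $f''=af'+\frac b4f$ and
$(f_1f_2'-f_1'f_2)^2=-\alpha$.
\end{enumerate}
\item\label{p3} The equation is regular, $\kappa\not\equiv0$, and there is a
meromorphic function $g$ for which
\begin{equation}\label{E}
\begin{split}
E_0&=B'+(A-D)B+\alpha A-\beta(g+b),\\
E_1&=A'+A(A+a-D)-2\kappa b-2(\kappa-1)g,\\
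E_2&=g'+(A-D)g+Ab
\end{split}
\end{equation}
all vanish identically. With $\sigma=A/(2\kappa)$, $\tau=\beta/(2\kappa)$ and
$$
G_2=\sigma^2+\frac g\kappa,\qquad G_1=\frac B{2\kappa}-\sigma\tau,\qquad
G_0=\tau^2-\frac\gamma\kappa,
$$
we have $G_1^2\not\equiv G_0G_2$, and either
\begin{enumerate}
\item $G_2\not\equiv0$ and
$\displaystyle w=\frac1{G_2}\left\{-G_1+\sqrt{G_1^2-G_0G_2}\,
\cosh\left(c+\int\sqrt{G_2}\right)\right\}$, or
\item $G_2\equiv0$ and
$\displaystyle w=-\frac{G_0}{2G_1}+\frac\rho2\left(c+\int\sqrt{G_1/\rho}\right)^2$,
where $\rho={\rm e}^{\int\sigma}$.
\end{enumerate}
\end{enumerate}
If $\kappa$ is one of the constants \eqref{five}, the same holds with
$\Lambda(r)+\overline N(r,w)$ in place of $\Lambda(r)$. Conversely, every
function in the list solves Eq.~\eqref{main}.
\end{theorem}

An admissible solution cannot satisfy \eqref{bound}. So the list contains all
admissible solutions when $\kappa$ is not in \eqref{five}, and all admissible
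entire solutions for every $\kappa$. Section~\ref{s-disc} shows that neither
the alternative \eqref{bound} nor any of the five exceptions can be dropped.
The next theorem describes what else can happen for the exceptional values.
In its statement a small function is a meromorphic or two-valued algebroid
function whose characteristic is $S(r,w)$.

\begin{theorem}\label{thm2}
Let $\kappa$ be one of the constants \eqref{five} and let $w$ be a
non-constant admissible meromorphic solution of Eq.~\eqref{main} not covered
by part~\ref{p1} of Theorem~\ref{thm1}. Then one of the following holds.
\begin{enumerate}
\item\label{q1} $\kappa=2$, $\gamma\equiv0$ and $w'=h+kw+Xw^2$, where $h$ and
$k$ are small and $X'=(a+k)X$.
\item\label{q2} $w$ is a rational function of $W$ and $W'$ with small
coefficients. Here $W$ is a meromorphic or two-valued algebroid solution of
an equation with small coefficients, which either is a Riccati equation or is
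taken by a local substitution $W=\rho(z)V(\phi(z))+q(z)$ to one of
\begin{equation}\label{pain}
\begin{split}
V''&=6V^2+F_1,\\
V''&=2V^3+F_1V+F_2,\\
VV''&=\tfrac12V'^2+\tfrac32V^4+4F_1V^3+2(F_1^2-F_2)V^2,
\end{split}
\end{equation}
with $F_1$ a polynomial of degree at most one and $F_2$ a constant.
\end{enumerate}
\end{theorem}

If $F_1$ is constant, Eqs.~\eqref{pain} are solved by elliptic functions and
their degenerations. Otherwise they are, after rescaling, cases of the first,
second and fourth Painlev\'e equations.

Eq.~\eqref{he} comes from a question of Hayman \cite{hayman} on the growth of
entire solutions. Chiang and Halburd \cite{CH} solved the constant coefficient
case before the general result of \cite{HW}. The closest later work is that of
Zhang \cite{zhang}, who described the transcendental solutions of
Eq.~\eqref{main} when $\kappa=1$ and the other coefficients are rational. His
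earlier work, summarised in \cite{zhang}, treats admissible solutions when
$\kappa=1$ and $a,b$ are constants. For $\kappa=1$, the solutions in
parts~\ref{p1} and~\ref{p3} of Theorem~\ref{thm1} are of the forms found in
those papers. Part~\ref{p2}(a) is the familiar product formula used by Bank
and Laine \cite{BL}. When $\kappa=2$, the function $1/w$ satisfies a cubic
Li\'enard equation, and autonomous equations of this kind were solved by
Conte, Ng and Wu \cite{CNW} and by Ng and Wu \cite{NW}. Related uses of
singularity structure can be found in \cite{alamoudi,MH}.

Theorem~\ref{thm1} gives new information even for Eq.~\eqref{he}.

\begin{corollary}\label{cor1}
Let $w$ be a non-constant meromorphic solution of Eq.~\eqref{he} that does not
satisfy \eqref{bound}. Then either
$w={\rm e}^{kz}(c+\int h{\rm e}^{-kz}{\rm d}z)$, where $k$ is constant,
$h^2+\beta h+\gamma=0$ and $h'=k(h+\beta)+\alpha$, or there are constants $A$
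and $g$ such that
$$
\gamma'-\beta(\alpha+\beta')=A\gamma,\qquad \beta''+2\alpha'=A\alpha-g\beta
$$
and, according as $\omega^2=g+A^2/4$ is non-zero or zero,
$$
w=\frac{-G_1+\sqrt{G_1^2-\omega^2G_0}\,\cosh(\omega z+c)}{\omega^2}
\quad\mbox{or}\quad
w=\frac{G_1}2(z+c)^2-\frac{G_0}{2G_1}.
$$
Here $G_1=-\alpha-\beta'/2-A\beta/4$ and $G_0=\beta^2/4-\gamma$.
\end{corollary}

\noindent
Indeed, in this case $D=A$, $B=-2\alpha-\beta'$, $E_1=A'$ and $E_2=g'$, while
$G_1'=\sigma G_1$ if $\omega=0$. For example, the solutions
$\omega^{-2}{\rm e}^z(1+\cosh\omega z)$ of $ww''-w'^2={\rm e}^zw$ are never
admissible, but for large $|\omega|$ they satisfy the hypothesis of the
corollary.

Since a rational function of degree $d$ has characteristic $d\log r+O(1)$, we
also obtain a uniform degree bound.

\begin{corollary}
Suppose that the coefficients of Eq.~\eqref{main} are rational, that their
degrees have sum $d$, and that $\kappa$ is not one of the constants
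\eqref{five}. Then every meromorphic solution outside the list in
Theorem~\ref{thm1} is rational of degree at most $Cd$.
\end{corollary}

At a zero of $w$, a free Taylor coefficient (a {\em resonance}) can occur at
an arbitrarily high order. We take from \cite{HW} the idea of avoiding it by
building an auxiliary function from the first few terms only. Our function $g$
generalises theirs, and Lemma~\ref{l-ring} is based on their estimates for
$1/w$. The main new difficulty is that for $\kappa\not\equiv1$ a solution can
have many poles, and $g$ has double poles there. We deal with this by
comparing the number of poles with the number of zeros in two different ways.
For $\kappa=1+1/p$ the two comparisons conflict once $p\ge6$, which explains
the list \eqref{five}.

\section{Proof of Theorem \ref{thm1}}
We use the standard notation and results of Nevanlinna theory \cite{laine}.
Let $U(r)$ be either $\Lambda(r)$ or $\Lambda(r)+\overline N(r,w)$. The choice
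will be specified below. A quantity is {\em negligible} if it is
$O(U(r))+S(r,w)$ off a set of finite measure. We write $\lesssim$ and
$\approx$ for inequality and equality up to a negligible term. A function $f$
is {\em small} if $T(r,f)$ is negligible, and a discrete set is {\em thin} if
its integrated counting function is negligible.

Small functions form a field. It is closed under differentiation, because
$T(r,f')\le3T(r,f)+O(1)$ off a set of finite measure. The zeros and poles of a
non-zero small function form a thin set. Each function below is produced by a
number of operations that is bounded independently of the equation and of $w$.
For this reason {\em all implied constants multiplying $U(r)$ are absolute}.

Let $\Phi$ be a thin set containing the zeros and poles of the finitely many
non-zero small functions that occur in the argument. When
$U=\Lambda+\overline N(r,w)$, we include the poles of $w$ as well. Points
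outside $\Phi$ are called {\em generic}. In particular, if one of our small
functions vanishes at a generic point, then it vanishes identically.

Let $\cR$ be the ring generated by the small functions, the quotients
$w^{(j)}/w$ and, if $\gamma\not\equiv0$, the function $1/w$. It is closed under
differentiation. Eq.~\eqref{main} can be written as
\begin{equation}\label{div}
\frac\gamma{w^2}+\left(\alpha+\beta\frac{w'}w\right)\frac1w
=\frac{w''}w-\kappa\left(\frac{w'}w\right)^2-a\frac{w'}w-b,
\end{equation}
so $1/w\in\cR$ also when $\beta\equiv\gamma\equiv0$ and $\alpha\not\equiv0$.

\begin{lemma}\label{l-ring}
If $f\in\cR$, then $T(r,f)$ differs by a negligible term from the counting
function, with multiplicities, of the generic poles of $f$. In particular,
$f$ is small if it has no generic poles.
\end{lemma}

\begin{proof}
Put $\|f\|=m(r,f)+N_\Phi(r,f)$, where $N_\Phi$ counts the poles in $\Phi$ with
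multiplicities. Both $\|f_1+f_2\|$ and $\|f_1f_2\|$ are at most
$\|f_1\|+\|f_2\|+\log2$, so it is enough to show that $\|f\|$ is negligible
for the generators. This is clear for small functions. It holds for
$w^{(j)}/w$ by the Lemma on the Logarithmic Derivative, since the poles have
order at most $j$. If $\gamma\not\equiv0$, then by Eq.~\eqref{div} $u=1/w$
satisfies $u^2=f_1u+f_0$ with $\|f_0\|$ and $\|f_1\|$ negligible. Hence
$|u|\le1+|f_0|+|f_1|$, and $\|u\|$ is negligible.
\end{proof}

For any functions $h$ and $k$ with $w'=kw+h$, Eq.~\eqref{main} is equivalent to
\begin{equation}\label{hk}
Q(k)w^2=\{\lambda(h)k+\mu(h)\}w+P(h),
\end{equation}
where
$$
Q(k)=k'-(\kappa-1)k^2-ak-b,\qquad \mu(h)=ah+\alpha-h'.
$$
This shows that the functions in part~\ref{p1} are solutions.

\begin{lemma}\label{l-lin}
If $w'=kw+h$ with $h$ and $k$ small and meromorphic, then either $w$ is small
or part~\ref{p1} holds.
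\end{lemma}

\begin{proof}
Either all three coefficients in Eq.~\eqref{hk} vanish, which is
part~\ref{p1}, or $w$ is a root of a non-zero polynomial of degree at most two
with small coefficients.
\end{proof}

Next let $z_0$ be a generic zero of $w$, and write $w=\sum w_m\zeta^m$ with
$\zeta=z-z_0$. In local formulas the coefficients are evaluated at $z_0$.
Suppose first that $\beta$ and $\gamma$ are not both identically zero.
Comparing lowest order terms shows that the zero is simple and that $t=w_1$
satisfies $P(t)=0$. The terms in $\zeta^{m-1}$ give
\begin{equation}\label{rec1}
m\{(m-2)t-\lambda(t)\}w_m=H_m\qquad(m\ge2).
\end{equation}
Here and below, $H_m$ denotes a polynomial in $w_1,\dots,w_{m-1}$, the
coefficients and their derivatives. For $m=2$ the relation is
\begin{equation}\label{second}
\lambda(t)\{w''(z_0)-at-\alpha\}+P_t(t)(at+\alpha)+P_z(t)=0,
\end{equation}
where $P_t=2\kappa t+\beta$ and $P_z=\kappa't^2+\beta't+\gamma'$. If instead
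$\beta\equiv\gamma\equiv0$ and $\alpha\not\equiv0$, then the zero is double and
\begin{equation}\label{rec2}
2(1-2\kappa)w_2=\alpha,\qquad (m-1)(m-4\kappa)w_2w_m=H_m\quad(m\ge3).
\end{equation}

Suppose now that the equation is regular. The system \eqref{ABD} says that
\begin{equation}\label{poly}
\lambda(t)(At+B)+P_t(t)(at+\alpha)+P_z(t)=DP(t)
\end{equation}
identically in $t$. For any meromorphic function $g$, define
\begin{equation*}
\begin{split}
F(z,x,t)&=P(t)-x(At+B+gx),\\
\cD&=\partial_z+t\partial_x+\{(A+a)t+(g+b)x+B+\alpha\}\partial_t .
\end{split}
\end{equation*}
With $f=At+B+gx$, Eq.~\eqref{poly} gives
$\cD F=DF-x\{\cD f-Df-\lambda(t)g-bP_t\}$. In the notation \eqref{E} this is
\begin{equation}\label{DF}
\cD F=DF-x(E_1t+E_2x+E_0).
\end{equation}
Given the solution $w$, we take
\begin{equation}\label{g}
g=\frac{P(w')-Aww'-Bw}{w^2}=\frac{w''-(A+a)w'-B-\alpha}w-b .
\end{equation}
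Then $F(z,w,w')=0$, and $\cD$ acts as ${\rm d}/{\rm d}z$ along $(z,w,w')$.
Therefore
\begin{equation}\label{Erel}
E_1w'+E_2w+E_0=0.
\end{equation}

\begin{lemma}\label{l-g}
The function \eqref{g} lies in $\cR$ and is analytic at the generic zeros
of $w$.
\end{lemma}

\begin{proof}
We have $1/w\in\cR$ unless $\gamma\equiv0$ and $\beta\not\equiv0$, and in that
case $B+\alpha=0$ by Eq.~\eqref{ABD}. So $g\in\cR$.

Let $z_0$ be a generic zero. If $\Delta\not\equiv0$ then $\lambda(t)\ne0$,
because $\Delta$ is the resultant of $P$ and $\lambda$. Eqs.~\eqref{second}
and \eqref{poly} then show that the last numerator in Eq.~\eqref{g} vanishes at
the simple zero $z_0$.

If $\beta\equiv\gamma\equiv0$, this numerator vanishes at $z_0$ by
Eq.~\eqref{rec2}, so $g$ has at most a simple pole, with residue $\eta$ say.
Now $E_0=0$ by Eq.~\eqref{supp}, and the constant term of Eq.~\eqref{Erel}
gives $(4\kappa-3)w_2\eta=0$. Hence $\eta=0$.
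\end{proof}

In Cases 1 and 2, $\kappa$ is arbitrary and $U=\Lambda+\overline N(r,w)$. We
show that $w$ is small or is in the list. Since $w$ has no generic poles, an
element of $\cR$ that is analytic at the generic zeros of $w$ is small. In
particular, if there are no generic zeros, then $w'/w$ is small and
Lemma~\ref{l-lin} finishes the argument.

\medskip\noindent{\bf Case 1:} The equation is regular.\\
By Lemmas~\ref{l-ring} and~\ref{l-g}, $g$ is small, and so are the $E_j$. If
$E_1\not\equiv0$, we apply Lemma~\ref{l-lin} to Eq.~\eqref{Erel}. If
$E_1\equiv0$ and $E_2\not\equiv0$, then $w$ is small. So we may assume that
$E_0\equiv E_1\equiv E_2\equiv0$.

If $\kappa\equiv0$, then $A=0$ and $2g=E_1=0$, so $\beta w'+\gamma=Bw$. Either
Lemma~\ref{l-lin} applies, or $\beta\equiv0$, $\gamma\not\equiv0$ and $w$ is
small.

Let $\kappa\not\equiv0$ and put $G(x)=G_2x^2+2G_1x+G_0$. Then
$F=\kappa\{(t-\sigma x+\tau)^2-G(x)\}$, so
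\begin{equation}\label{conic}
s^2=G(w),\qquad\mbox{where } s=w'-\sigma w+\tau .
\end{equation}

\medskip\noindent{\bf Case 1a:} $G_1^2\equiv G_0G_2$.\\
If $G_2\equiv0$, then $s^2=G_0$ and $s$ is small. Otherwise
$s^2=G_2(w+G_1/G_2)^2$, so either $w$ or $s/(w+G_1/G_2)$ is small. Thus $w$ is
small or Lemma~\ref{l-lin} applies.

\medskip\noindent{\bf Case 1b:} $G_1^2\not\equiv G_0G_2$.\\
The roots of $G$ are simple. Let $x(z)$ be a local root. At the point
$(z,x,\sigma x-\tau)$ we have $F=0$, hence $\cD F=0$ by Eq.~\eqref{DF}. This
reads $G_z+(\sigma x-\tau)G_x=0$. Since also $G_z+x'G_x=0$, we obtain
$x'=\sigma x-\tau$. We may assume that $G(w)\not\equiv0$, as otherwise $w$ is
small.

If $G_2\not\equiv0$, write the roots as $q\pm\rho$, so that $q'=\sigma q-\tau$
and $\rho'=\sigma\rho$. The substitution $w=q+\rho y$ turns Eq.~\eqref{conic}
into $y'^2=G_2(y^2-1)$, which gives part~\ref{p3}(a). If $G_2\equiv0$, the root
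is $q=-G_0/(2G_1)$. With $\rho={\rm e}^{\int\sigma}$, the substitution
$w=q+\rho y^2/2$ gives $y'^2=G_1/\rho$, which is part~\ref{p3}(b).

Conversely, the same substitutions show that the functions in part~\ref{p3}
satisfy $F(z,w,w')=0$ with $F_t=2\kappa s\not\equiv0$. Differentiating and
using Eq.~\eqref{DF} gives $w''=(A+a)w'+(g+b)w+B+\alpha$. Together with $F=0$,
this is Eq.~\eqref{main}.

\medskip\noindent{\bf Case 2:} The equation is not regular, so
$\Delta\equiv0$.

\medskip\noindent{\bf Case 2a:} $\beta\not\equiv0$.\\
Here $\kappa\not\equiv\frac12$, and $h=\beta/(1-2\kappa)$ satisfies
$\lambda(h)=P(h)=0$. With $k=(w'-h)/w$, Eq.~\eqref{hk} becomes
$Q(k)w=\mu(h)$. If $\mu(h)\equiv0$ we have part~\ref{p1}. Otherwise no generic
zero has $w'=h$, since $k$ would be analytic there and $\mu(h)$ would vanish.

If $\kappa\equiv0$ or $\gamma\equiv0$, then $P$ has no other non-zero root, so
there are no generic zeros. If $\kappa\gamma\not\equiv0$, every generic zero
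has $w'=\tilde h$, where $\tilde h=-h-\beta/\kappa$. Then
$(w'-\tilde h)/w\in\cR$ is small and Lemma~\ref{l-lin} applies.

\medskip\noindent{\bf Case 2b:} $\beta\equiv0$, $\gamma\not\equiv0$.\\
Now $\kappa\equiv\frac12$, and at a generic zero Eq.~\eqref{second} reduces to
$\alpha t=2a\gamma-\gamma'$. If $\alpha\not\equiv0$, put
$h=(2a\gamma-\gamma')/\alpha$. Then $(w'-h)/w$ is small and Lemma~\ref{l-lin}
applies.

If $\alpha\equiv0$ and there is a generic zero, then $\gamma'=2a\gamma$.
Locally, $h=\sqrt{-2\gamma}$ satisfies $\mu(\pm h)=0$, so by Eq.~\eqref{hk}
both functions $(w'\mp h)/w$ solve $Q(k)=0$. Write them as $2f_1'/f_1$ and
$2f_2'/f_2$. Then $f_j''=af_j'+\frac b2f_j$, and after scaling $f_1$ we have
$w=f_1f_2$ and $f_1f_2'-f_1'f_2=h$. This is part~\ref{p2}(a). The converse
follows from $w''=aw'+bw+2f_1'f_2'$ and $w'^2=4wf_1'f_2'-2\gamma$.

\medskip\noindent{\bf Case 2c:} $\beta\equiv\gamma\equiv0$.\\
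If $\alpha\equiv0$, part~\ref{p1} holds with $h=0$ and $k=w'/w$. Let
$\alpha\not\equiv0$. If $\kappa\equiv\frac12$, Eq.~\eqref{rec2} shows that
there are no generic zeros. If $\kappa\equiv\frac34$, then $w_2=-\alpha$, and
the relation for $m=3$ is $2aw_2^2+\alpha'w_2=0$. So either there are no
generic zeros or $\alpha'=2a\alpha$.

Whenever $\beta\equiv\gamma\equiv0$, a function $w$ solves Eq.~\eqref{main}
if and only if $\sqrt w$ solves the equation obtained by the replacement
\begin{equation}\label{sqrt}
(\kappa,a,b,\alpha,0,0)\longmapsto(2\kappa-1,\,a,\,b/2,\,0,\,0,\,\alpha/2)
\end{equation}
of $(\kappa,a,b,\alpha,\beta,\gamma)$. The local calculation in Case 2b
therefore gives part~\ref{p2}(b) and its converse.

\medskip
We have proved that, for every $\kappa$, a solution outside the list satisfies
\begin{equation}\label{half}
T(r,w)\le C_1\{\Lambda(r)+\overline N(r,w)\}+S(r,w)
\end{equation}
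with $C_1$ absolute. It remains to estimate $\overline N(r,w)$ for such a
solution. From now on $U=\Lambda$. If $w$ has a pole of order $m$ at a point
$z_0$ where the coefficients are analytic, the leading terms give
$\kappa(z_0)=1+1/m$.

\medskip\noindent{\bf Case 3:} $\kappa\not\equiv1+1/p$ for every positive
integer $p$.\\
Fix an integer $M\ge2C_1$. Poles of order at least $M$ contribute at most
$T(r,w)/M$ to $\overline N(r,w)$. Every other pole is a pole of a coefficient
or a zero of one of the functions $\kappa-1-1/m$ with $m<M$. Hence
$$
\overline N(r,w)\le T(r,w)/M+M\Lambda(r)+O(1),
$$
and \eqref{bound} follows from \eqref{half}.

\medskip\noindent{\bf Case 4:} $\kappa\equiv1+\varepsilon$, where
$\varepsilon=1/p$ and $p$ is a positive integer.\\
The generic poles of $w$ have order $p$. Let $N_0$ be their counting function
without multiplicities. By \eqref{half}, it suffices to show that $N_0$ is
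negligible when $p\ge6$. We may assume that there is a generic pole. If the
equation is regular, then $g\sim\kappa p^2\zeta^{-2}$ at each generic pole, so
Lemmas~\ref{l-ring} and~\ref{l-g} give
\begin{equation}\label{Tg}
T(r,g)\approx2N_0 .
\end{equation}

\medskip\noindent{\bf Case 4a:} $\beta\equiv\gamma\equiv0$.\\
Since part~\ref{p1} does not hold, $\alpha\not\equiv0$ and the equation is
regular. Let $N_1$ count the generic zeros without multiplicities. As
$1/w\in\cR$, we have $pN_0\le T(r,w)\approx2N_1$.

Because $4\kappa>4$, Eq.~\eqref{rec2} expresses $w_2,w_3,w_4$ as values of
small functions. By Eq.~\eqref{g} there is therefore a small function $g_0$
with $g=g_0$ at all generic zeros. We have $g\not\equiv g_0$, since $g$ has a
generic pole. The First Main Theorem and Eq.~\eqref{Tg} give
$N_1\lesssim2N_0$. Thus $pN_0\lesssim4N_0$, which is enough.

\medskip\noindent{\bf Case 4b:} $\beta$ and $\gamma$ are not both identically
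zero.\\
Let $h_1,h_2$ be the roots of $P$. If they are not single-valued, we work on
the two-sheeted Riemann surface of $\sqrt{\beta^2-4\kappa\gamma}$, and adjoin
this square root to the small functions and to $\cR$. The branch points lie
over $\Phi$. Nevanlinna functions are divided by the number of sheets, and the
First Main Theorem holds as usual (see \cite{kata}). Lemma~\ref{l-ring} remains
valid, because the new generator has negligible characteristic.

Put $\lambda_j=\lambda(h_j)$, so that $\Delta=\kappa\lambda_1\lambda_2$. The
$\lambda_j$ cannot both vanish identically, since this would force
$h_1=h_2=0$. Label the roots so that $\lambda_1\not\equiv0$, taking $h_1=0$ if
$\gamma\equiv0$. A generic zero has {\em type $j$} if $w'=h_j$ there. If
$h_1\equiv h_2$, all generic zeros are given type 1 only. Let $N_j$ count the
zeros of type $j$.

Whenever $\lambda_j\not\equiv0$, define
$$
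k_j=-\frac{\mu(h_j)}{\lambda_j},\qquad v_j=\frac{w'-h_j}w-k_j,\qquad
X_j=\frac{v_j}w .
$$
By these definitions and Eq.~\eqref{hk} with $k=k_j+v_j$,
\begin{align}
w'&=h_j+k_jw+X_jw^2,\label{ric}\\
v_j'&=\varepsilon v_j^2+a_jv_j+b_j+\lambda_jX_j,\label{v}
\end{align}
where $a_j=a+2\varepsilon k_j$ and $b_j=-Q(k_j)$ are small. At a zero of type
$j$ the function $v_j$ is analytic, and hence so is $X_j$, by Eq.~\eqref{v}.
Our labelling ensures that $v_1\in\cR$, so Eq.~\eqref{v} also gives
$X_1\in\cR$. At a zero of type 2,
\begin{equation}\label{Xlead}
X_1\sim(h_2-h_1)h_2^{-2}\zeta^{-2},
\end{equation}
while at a generic pole of $w$ the function $X_1$ vanishes to order exactly
$p-1$. Therefore
\begin{equation}\label{count1}
(p-1)N_0\lesssim T(r,X_1)\approx2N_2 .
\end{equation}

If $h_1\equiv h_2$ then $N_2=0$. The same is true if $\lambda_2\equiv0$, by
the first paragraph of Case 2a. In both situations we are done. Otherwise the
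equation is regular. For $h_j\not\equiv0$ put
$$
n_j=\frac{\lambda_j}{h_j}=\varepsilon-\kappa\frac{h_{3-j}}{h_j}.
$$
By Eq.~\eqref{rec1}, at zeros of type $j$ the coefficients $w_1,\dots,w_m$ are
values of small functions, provided that $n_j$ is not one of the constants
$0,1,\dots,m-2$. If $\gamma\equiv0$ then $n_2=1/p$. If $\gamma\not\equiv0$
then $(n_1-\varepsilon)(n_2-\varepsilon)=\kappa^2$, that is,
\begin{equation}\label{dioph}
pn_1n_2=n_1+n_2+p+2,
\end{equation}
so $n_1$ and $n_2$ are not both identically 1.

Let $p\ge6$. After interchanging the labels if necessary when
$\gamma\not\equiv0$, we have $n_2\not\equiv0,1$. Then $w_1,w_2,w_3$ are values
of small functions at the zeros of type 2. By Eq.~\eqref{g}, $g$ agrees there
with a small function. As in Case 4a this gives $N_2\lesssim2N_0$. Combining
this with \eqref{count1}, we find that $(p-5)N_0$ is negligible. This
completes the proof.

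\section{Proof of Theorem \ref{thm2}}
We keep the notation of Case 4, now with $1\le p\le5$. Since $w$ is
admissible, negligible means $S(r,w)$. If $W$ is as in part~\ref{q2}, then $W$,
$W'$ and the small functions generate a field that is closed under
differentiation. The reciprocal $u=1/w$ satisfies
\begin{equation}\label{recip}
uu''=(2-\kappa)u'^2+auu'-bu^2-\alpha u^3+\beta u^2u'-\gamma u^4 .
\end{equation}

We will use the following argument, which goes back to Wittich \cite{wittich}.
Suppose that a recurrence such as \eqref{rec1} has exactly one resonance, at a
fixed order. The obstruction to solving it at $z_0$ is then the value of a
small function. If the expansion occurs on a set that is not thin, this
function vanishes identically, so a formal solution of the same kind exists at
every generic point. The next lemma is part of the classical work of
Painlev\'e and Gambier (see \cite[Chapter 14]{ince}).

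\begin{lemma}\label{l-pain}
Consider, on a disc, one of the following equations with analytic
coefficients:
\begin{enumerate}
\item[(i)] $W''=e_3W^2+e_2W'+e_1W+e_0$, with $e_3\ne0$;
\item[(ii)] Eq.~\eqref{recip} for $u=W$, with $\kappa=2$, $\beta=0$,
$\gamma\ne0$;
\item[(iii)] Eq.~\eqref{recip} for $u=W$, with $\kappa=\frac32$, $\beta=0$,
$\gamma\ne0$.
\end{enumerate}
Suppose that at every point there is a formal solution with a double pole in
case (i), and with a simple pole of each of the two possible residues in cases
(ii) and (iii). Then the equation reduces locally to one of
Eqs.~\eqref{pain}, as in Theorem~\ref{thm2}.
\end{lemma}

\begin{proof}
Put $W=\rho V(\phi)+q$, where, respectively,
$$
\begin{array}{ll}
e_3\rho=6\phi'^2, & 2\rho'/\rho+\phi''/\phi'=e_2;\\
\gamma\rho^2=-2\phi'^2, & 2\rho'/\rho+\phi''/\phi'=a;\\
\gamma\rho^2=-\frac32\phi'^2,\quad & \rho'/\rho+\phi''/\phi'=a.
\end{array}
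$$
Each pair reduces to a first-order linear equation for $\phi'$. Choose $q$ to
remove the term in $V$ in (i) and the term in $V^2$ in (ii), and take $q=0$ in
(iii). This gives Eqs.~\eqref{pain} with analytic $F_1$ and $F_2$. Their
resonance conditions are $F_1''=0$, $F_1''\pm2F_2'=0$ and $F_1''\pm F_2'=0$
respectively, where the signs correspond to the two residues. Hence
$F_1''=0$ and, where $F_2$ occurs, $F_2'=0$.
\end{proof}

\begin{lemma}\label{l-double}
Suppose that $X\in\cR$ is not small and that at each of its generic poles
$$
X=\sum_{i=0}^4x_i(z_0)\zeta^{i-2}+O(\zeta^3),
$$
where the $x_i$ are small and $x_0\not\equiv0$. Then $X$ is a polynomial, with
small coefficients, in a function $W$ of the kind described in part~\ref{q2}
of Theorem~\ref{thm2}.
\end{lemma}

\begin{proof}
The functions $X''$, $X^2$, $X'$, $X$ have poles of orders $4,4,3,2$. Their
expansions up to and including the constant term involve only $x_0,\dots,x_4$.
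So we can successively choose small functions $e_3=6/x_0$, $e_2$, $e_1$ such
that
$$
Z:=X''-e_3X^2-e_2X'-e_1X=\frac{y_0(z_0)}\zeta+y_1(z_0)+O(\zeta)
$$
at the generic poles of $X$, with $y_0$ and $y_1$ small.

If $y_0\equiv0$, then $Z$ is small by Lemma~\ref{l-ring}, so $X$ satisfies an
equation of type (i). Its generic poles do not form a thin set, and
Lemma~\ref{l-pain} applies with $W=X$.

If $y_0\not\equiv0$, we can remove the generic poles of $Z'$, and those of
$X$, by subtracting small multiples of $Z^2$ and $Z$. The remainders are small
by Lemma~\ref{l-ring}. Thus $W=Z$ solves a Riccati equation and $X$ is a
quadratic polynomial in $W$.
\end{proof}

\noindent{\bf Case 1:} $\beta\equiv\gamma\equiv0$.\\
As before, $\alpha\not\equiv0$ and $T(r,w)\approx2N_1$, so the generic zeros do
not form a thin set. If $p$ is odd, then $4\kappa\notin\{3,4,5,6\}$.
Eq.~\eqref{rec2} determines $w_2,\dots,w_6$, and Lemma~\ref{l-double} applies
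to $X=1/w$.

If $p=2$ or $4$, the obstruction at $m=4\kappa$ vanishes identically, so there
is a formal solution with a double zero at every generic point. By
\eqref{sqrt}, $W=w^{-1/2}$ satisfies an equation of type (ii) or (iii). The two
square roots of a formal solution supply both residues, and
Lemma~\ref{l-pain} applies.

\medskip\noindent{\bf Case 2:} $\beta$ and $\gamma$ are not both identically
zero.\\
If $X_1$ is small, then Eq.~\eqref{ric} gives part~\ref{q2} with $W=w$. By
\eqref{count1} we may therefore assume that the zeros of type 2 do not form a
thin set. It follows as before that $h_1\not\equiv h_2$ and
$\lambda_2\not\equiv0$. This is the only use in Case 2 of the exclusion of
part~\ref{p1} of Theorem~\ref{thm1}, and it is not needed if
$\Delta\not\equiv0$. When $\gamma\not\equiv0$ we may assume, by symmetry, that
the zeros of type 1 do not form a thin set either. Eqs.~\eqref{ric} and
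\eqref{v} give
\begin{equation}\label{X}
X_j'-(a_j-k_j)X_j=(\varepsilon-1)X_j^2w+\frac{(\lambda_j-h_j)X_j+b_j}w .
\end{equation}

\medskip\noindent{\bf Case 2a:} $n_2$ is not one of the constants $1,2,3$.\\
At zeros of type 2, the coefficients $w_1,\dots,w_5$ are values of small
functions. So Lemma~\ref{l-double} applies to $X_1=(w'-h_1-k_1w)/w^2$. Let $L$
be the field generated by the small functions and the resulting $W$ and $W'$.
It contains $X_1$ and $X_1'$, and we must show that $w\in L$.

If $p=1$, then $\gamma\not\equiv0$ (otherwise $n_2=1$), and Eq.~\eqref{dioph}
shows that $n_1\not\equiv1$. Since $X_1$ is not small, the last numerator in
Eq.~\eqref{X} with $j=1$ is not identically zero. As $\varepsilon=1$, this
equation gives $w\in L$.

Let $p\ge2$ and suppose that $w\notin L$. Then Eq.~\eqref{X} is an irreducible
quadratic equation for $w$ over $L$, whose roots have sum
$$
\Sigma=\frac{X_1'-(a_1-k_1)X_1}{(\varepsilon-1)X_1^2}.
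$$
Conjugation in $L(w)$ over $L$ commutes with differentiation, so $\Sigma-w$
also satisfies Eq.~\eqref{ric} with $j=1$. Hence the non-zero function
$\delta=2w-\Sigma$ satisfies $\delta'/\delta=k_1+X_1\Sigma$. At a zero $z_0$ of
type 2 the right side has residue $2p/(p-1)$. This must be an integer, so
$p=2$ or $3$, and $\delta$ has a multiple zero. By Eq.~\eqref{Xlead}, the
condition $\delta'(z_0)=0$ reads
$$
2h_2=\frac{2p}{p-1}\,\frac{h_2^2}{h_2-h_1}.
$$
Thus $h_2=-(p-1)h_1$ at $z_0$, and $n_2(z_0)=2/(p-1)\in\{1,2\}$. This is
impossible at a generic point, so $w\in L$.

\medskip\noindent{\bf Case 2b:} $\gamma\equiv0$ and $n_2\in\{1,2,3\}$.\\
Since $n_2=1/p$, we have $p=1$ and $\lambda_2=h_2$. Eq.~\eqref{X} becomes
$X_2'=(a+k_2)X_2+b_2/w$. As $X_2$ is analytic at the zeros of type 2, we get
$b_2\equiv0$. With Eq.~\eqref{ric}, this is part~\ref{q1}.

\medskip\noindent{\bf Case 2c:} $\gamma\not\equiv0$ and
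$n_1,n_2\in\{1,2,3\}$.\\
By symmetry this is the only case left, and we may take $n_1\le n_2$.
Eq.~\eqref{dioph} gives
$$
(p;n_1,n_2)=(1;3,3),\quad(2;2,2),\quad(3;1,3)\quad\mbox{or}\quad(5;1,2).
$$
For the first two triples $h_1=-h_2$, so $\beta\equiv0$. The obstructions for
both types of zero vanish identically, and Lemma~\ref{l-pain} applies to
$W=1/w$. In particular, the proof is now complete for $p=1$.

For the last two triples $\lambda_1=h_1$, so $h_1=-\beta/(2\varepsilon)$ is
single-valued. At a zero of type 1, $v=v_1=X_1w$ vanishes and $v'=h_1X_1$.
Eq.~\eqref{v} therefore gives $b_1\equiv0$. With $Y=h_1/w$,
Eqs.~\eqref{ric} and \eqref{v} become
$$
v'=v(\varepsilon v+a_1+Y),\qquad Y'=-Y(Y+v+k_1-h_1'/h_1).
$$
Here $v\not\equiv0$, because $X_1$ is not small. So $w$ is rational in $v$ and
$v'$ with small coefficients, and $v$ and $w$ have the same small functions.
Eliminating $Y$ gives
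$$
v''=(3\varepsilon-1)vv'+\varepsilon(1-\varepsilon)v^3+e_1v'+e_2v^2+e_3v
$$
with small $e_i$. By Eq.~\eqref{recip}, $1/v$ is an admissible solution of an
equation of the form \eqref{main} in which $\kappa,\beta,\gamma$ are replaced
by $2$, $3\varepsilon-1$, $-\varepsilon(1-\varepsilon)$. For that equation
$p=1$, $\gamma\ne0$ and $\Delta=-(3\varepsilon+1)\ne0$. Hence part~\ref{q2}
holds for $1/v$, and therefore for $w$. This completes the proof.

\section{Discussion}\label{s-disc}
Each of the five constants \eqref{five} is a true exception to the first
assertion of Theorem~\ref{thm1}. Let $\wp$ and $\wp_*$ be the Weierstrass
functions with $\wp'^2=4\wp^3-2$ and $\wp_*'^2=4\wp_*^3-2\wp_*$. Direct
substitution gives
$$
\begin{array}{ll}
w=1/\wp: & ww''=2w'^2-6w,\\[2pt]
w=\wp: & ww''=\frac32w'^2+3,\\[2pt]
w=\wp_*': & ww''=\frac43(w'+1)(w'-2),\\[2pt]
w=\wp^2: & ww''=\frac54w'^2+6w,\\[2pt]
w=\wp\wp':\quad & ww''=\frac65(w'+2)(w'-3).
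\end{array}
$$
These equations are regular and have constant coefficients, so \eqref{bound}
fails. For them, any functions $h,k$ in part~\ref{p1} and $A,B,D,g$ in
part~\ref{p3} are constants, and part~\ref{p2} does not occur. The list thus
contains only entire functions and misses these elliptic solutions.

An alternative of the form \eqref{bound} is also unavoidable, even for
Eq.~\eqref{he}. The function $w=1+{\rm e}^z+{\rm e}^{2z}$ solves that equation
with $\alpha=\beta=0$ and $\gamma={\rm e}^z+4{\rm e}^{2z}+{\rm e}^{3z}$. It is
not among the solutions in Corollary~\ref{cor1}, because $\gamma'/\gamma$ is
not constant, and $T(r,w)\sim\frac23\Lambda(r)$. So only the value of $C$ can
be improved. We have not tried to find the best value.

Theorem~\ref{thm2} is less explicit than Theorem~\ref{thm1}. It assumes
admissibility, and it does not list the coefficients for which each reduction
occurs. Eq.~\eqref{recip} shows that reciprocals of second Painlev\'e
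transcendents with $F_2=0$, and of the fourth Painlev\'e transcendents in
\eqref{pain}, do arise as admissible solutions. We do not know whether the
first Painlev\'e equation with non-constant $F_1$ gives rise to an admissible
solution of Eq.~\eqref{main}.

\end{document}
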